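\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}[1]{\par\medskip\noindent\textit{Proof of #1:}\\}{\hfill$\Box$\par\medskip}

\title{On the Morse index of Schr\"odinger operators\\ with locally integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} Morse index, positive solutions, singular potentials, Harnack inequality, Doob transform.\\
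\textit{MSC Classification: 35J10, 35P15, 35B09, 58J05}

\begin{abstract}
We show that a Schr\"odinger operator $\Delta+V$ on an $n$-dimensional Riemannian manifold has finite Morse index if and only if it has a positive solution outside a compact set, provided that $V_-$ is locally form-small and $V_+\in L^p_{loc}$ with $p\geq1$, $p>\frac{n-1}{4}$. This exponent is optimal. More precisely, for each of the two implications we determine all the Orlicz classes for $V_+$ in which it holds.
\end{abstract}

\section{Introduction}

Bochner formulas and second variation formulas reduce many geometric questions to the study of a scalar operator $H=\Delta+V$ on a Riemannian manifold $M$, where $\Delta=-\mathrm{div}\,\mathrm{grad}$ is the non-negative Laplacian. The geometry usually gives information on the quadratic form
$$q(u)=\int_M\big(|du|^2+Vu^2\big),\qquad u\in C_0^\infty(M),$$
whereas vanishing and finiteness arguments require a positive solution of $H\varphi=0$ (see \cite{PRS}). The basic link between the two is the following result of Allegretto \cite{All}, Moss and Piepenbrink \cite{MP}, and Fischer-Colbrie and Schoen \cite{FCS}, which we state as in \cite{PRS}.

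\begin{lem}\label{classical}
Let $V\in L^\infty_{loc}$, and let $\Omega\subset M$ be a non-compact connected open set. Then $q\geq0$ on $C_0^\infty(\Omega)$ if and only if $H\varphi=0$ has a positive solution in $\Omega$.
\end{lem}

From now on $M$ is connected and non-compact, of dimension $n\geq2$, and $V=V_+-V_-$ belongs to $L^1_{loc}(M)$.

\begin{defin}
The \textbf{Morse index} of $H$ is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which $q$ is negative definite. A \textbf{solution} in an open set $\Omega$ is a function $\varphi\in W^{1,2}_{loc}(\Omega)$ such that $V\varphi\in L^1_{loc}(\Omega)$ and $H\varphi=0$ in the sense of distributions. It is \textbf{positive} if $\varphi>0$ almost everywhere.
\end{defin}
When $q$ is bounded from below and closable, we also write $H$ for the self-adjoint operator associated with its closure. By the min-max principle, the Morse index is then the rank of the spectral projection of $H$ on $(-\infty,0)$. We are interested in three properties:
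\begin{enumerate}
\item[(I)] $H$ has finite Morse index.
\item[(II)] There is a positive solution outside some compact set.
\item[(III)] $H$ is stable outside some compact set $K$, that is, $q\geq0$ on $C_0^\infty(M\setminus K)$.
\end{enumerate}
The implication (I)$\Rightarrow$(II) below is due to Fischer-Colbrie \cite{FC}, and the rest of the statement to Devyver \cite{Dev}.

\begin{thm}\label{devyver}
Suppose that $M$ is complete, $V\in L^\infty_{loc}$ and $H$ is bounded from below. Then (I) and (II) are equivalent, and they imply that the $L^2$ kernel of $H$ is finite dimensional.
\end{thm}
In Euclidean space the question goes back to Glazman and Piepenbrink \cite{Pie}. For singular potentials it was the subject of a conjecture of Simon, which Donig \cite{Don} proved on $\R^n$, $n\geq3$, when $V_-$ is in the Kato class and $V_+$ in the local Kato class. On the Lebesgue scale this covers the exponents $p>\frac n2$, for which the Harnack inequality holds. A version for one-phase free boundaries was recently given in \cite{BK}.

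Less is known without the Harnack inequality. The extension of Lemma \ref{classical} to Dirichlet forms in \cite{LSV} assumes a Harnack principle in order to produce solutions. Jaye, Maz'ya and Verbitsky \cite{JMV} construct positive solutions for distributional potentials, under a strict form bound and a Morrey condition with the scaling of $L^{n/2}$. Lucia and Prashanth \cite{LP} develop criticality theory for a class of locally integrable potentials, and Buccheri, Orsina and Ponce \cite{BOP} relate supersolutions to the positivity of $q$ for arbitrary Borel potentials.

Since a large positive potential can only increase $q$, one may hope that Theorem \ref{devyver} requires nothing of $V_+$ beyond local integrability. We will see that this is true exactly when $n\leq4$, and we will find the threshold in the other dimensions. On the negative part we assume throughout:
\begin{enumerate}
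\item[(F)] Each point has a neighbourhood $B$ and a constant $a<1$ such that $\int V_-u^2\leq a\int|du|^2$ for all $u\in C_0^\infty(B)$.
\end{enumerate}
This holds if $V_-$ is in the local Kato class, or in $L^{n/2}_{loc}$ with $n\geq3$. Here is our main result.

\begin{thm}\label{main}
Assume (F), and let $V_+\in L^p_{loc}(M)$ with $p\geq1$.
\begin{enumerate}
\item If $p\geq\frac{n-1}4$, then (II) implies (I). Moreover, (II) implies that $q$ is bounded from below and closable, and that $\ker H$ is finite dimensional.
\item If $p>\frac{n-1}4$, then (I), (II) and (III) are equivalent.
\end{enumerate}
\end{thm}
Neither completeness nor a lower bound on $H$ is assumed. Both ranges of exponents are optimal, and we can say precisely where each implication stops being true. By a \textit{Young function} we mean a convex, strictly increasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.

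\begin{thm}\label{orlicz}
Fix $n\geq2$ and a Young function $\Phi$. Consider all pairs $(M,V)$ with $\dim M=n$ such that (F) holds and $\Phi(V_+)\in L^1_{loc}(M)$.
\begin{enumerate}
\item The implication (II)$\Rightarrow$(I) holds for all these pairs if and only if
\begin{equation}\label{C1}
\liminf_{s\to\infty}\;s^{-\frac{n-1}4}\,\Phi(s)>0.
\end{equation}
\item The implication (I)$\Rightarrow$(II) holds for all these pairs if and only if
\begin{equation}\label{C2}
\int_1^\infty\Phi(t^2)^{-\frac2{n-1}}\,dt<\infty.
\end{equation}
The same condition is necessary and sufficient for (III)$\Rightarrow$(I), and for the equivalence of the three properties.
\end{enumerate}
All the counterexamples can be taken on $\R^n$, with $V_-\in L^\infty_{loc}$ and $H\geq-1$.
\end{thm}
Some comments are in order.

\begin{rem}
For $V_+$ merely in $L^1_{loc}$, the equivalence holds if and only if $n\leq4$, while Devyver's implication (II)$\Rightarrow$(I) holds if and only if $n\leq5$. For $n\geq5$ and $\Phi(s)=s^{(n-1)/4}\log^\alpha(e+s)$, $\alpha\geq0$, condition \eqref{C2} means $\alpha>\frac{n-1}2$.
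\end{rem}

\begin{rem}\label{morrey}
The positive statements remain true if one adds to $V_+$ a non-negative function whose integral over balls of radius $s$ is $O(s^{n-2})$, locally uniformly (Lemma \ref{gauges}). They therefore also cover $V_+$ in the local Kato class, or locally form bounded.
\end{rem}

\begin{rem}
Let $n\geq3$ and $V=-c|x|^{-2}\one_{B(0,1)}$ with $c>(n-2)^2/4$. Constants are solutions outside the ball, and the index is infinite by scaling. Thus $V_-\in L^{n/2}_{loc}$ cannot be replaced by $V_-\in L^r_{loc}$ with $r<\frac n2$, and (F) cannot be replaced by a form bound $a>1$. We do not study the borderline $a=1$.
\end{rem}

The proof has two ingredients, which replace the Harnack inequality. The first is a bound for a positive solution $\varphi$ in terms of its geometric mean (Theorem \ref{harnack}). It gives the following extension of Lemma \ref{classical}.

\begin{thm}\label{AP}
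Assume (F), and $\Phi(V_+)\in L^1_{loc}$ for a Young function satisfying \eqref{C2}. Let $\Omega\subset M$ be open. Then $q\geq0$ on $C_0^\infty(\Omega)$ if and only if there is a positive solution in $\Omega$.
\end{thm}
The second is a Poincar\'e inequality for the weight $\varphi^2$ (Theorem \ref{poincare}), although this weight need not be bounded from below. With it we can follow the strategy of \cite{Dev}, namely the Doob transform followed by a compactness argument.

The exponent has a simple heuristic explanation. A solution confined to a tube of width $w$ must grow along it at the rate $1/w$, hence by a factor $e^{1/w}$ over a unit length. Screening such a tube from its surroundings takes a potential of size $w^{-4}$ on a set of volume $w^{n-1}$. The principle that thin level sets force fast growth is the one behind Domar's theorem on subharmonic functions \cite{Dom}. We implement it with Moser's logarithmic estimate \cite{Mos} and Widman's hole-filling \cite{Wid}, on well-chosen spheres. Gaining a dimension by a choice of spheres is a known device; see in particular Bella and Sch\"affner \cite{BS}.

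Section 2 sets up the Doob transform and the local hypotheses on $V_+$. Section 3 proves the two inequalities. In Section 4 we deduce the positive results and then construct the counterexamples.

\section{On the Doob transform for singular potentials}

\textit{Notations:} We put $m=n-1$. All functions are real, and (F) is always assumed. For an open set $\Omega$, let $\E_{loc}(\Omega)$ be the space of $u\in W^{1,2}_{loc}(\Omega)$ such that $Vu^2\in L^1_{loc}(\Omega)$, and let $\E_c(\Omega)$ be its subspace of compactly supported functions. Set
$$\|u\|_\E^2=\int\big(|du|^2+(1+|V|)u^2\big).$$
The space $\E_{loc}(\Omega)$ is a vector lattice, stable under multiplication by Lipschitz functions. By truncation and mollification, each element of $\E_c(\Omega)$ is a $\|\cdot\|_\E$-limit of smooth functions supported in a fixed compact subset of $\Omega$.

If the $\chi_i$ are smooth and $\sum\chi_i^2=1$ near $\supp u$, we have the IMS localization formula (see \cite{CFKS}):
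\begin{equation}\label{IMS}
q(u)=\sum_iq(\chi_iu)-\int\sum_i|d\chi_i|^2u^2 .
\end{equation}
Applying it to the Dirichlet integral and using (F), we find for each relatively compact open set $U$ constants $a<1$ and $C$ such that $\int V_-u^2\leq a\int|du|^2+C\int u^2$ on $C_0^\infty(U)$. By Fatou's lemma this extends to $W^{1,2}_0(U)$. Hence
\begin{equation}\label{garding}
\|u\|_\E^2\leq C_U\big(q(u)+C_U\|u\|_2^2\big),\qquad u\in\E_c(U).
\end{equation}

\begin{lem}\label{doob}
Let $\varphi\geq0$ be a solution in an open set $\Omega$, which vanishes identically on no component. Then $\varphi$ is positive, $\varphi\in\E_{loc}(\Omega)$, and $f=\log\varphi\in W^{1,2}_{loc}(\Omega)$. If we set $Du=du-u\,df$, then
\begin{equation}\label{gsr}
q(u)=\int|Du|^2,\qquad u\in\E_c(\Omega).
\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{doob}}
By mollification, the equation may be tested against bounded, compactly supported $W^{1,2}$ functions. Take $\eta^2\min(\varphi,k)$ with $\eta\in C_0^\infty(\Omega)$, and let $k\to\infty$. Since $V_-\eta^2\varphi^2$ is integrable, so is $V_+\eta^2\varphi^2$. Thus $\varphi\in\E_{loc}(\Omega)$.

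Let $f_\sigma=\log(\varphi+\sigma)$, $0<\sigma<1$. Testing against $u^2/(\varphi+\sigma)$ with $u\in C_0^\infty(\Omega)$ gives
$$\int|du-u\,df_\sigma|^2=\int\Big(|du|^2+\frac{\varphi}{\varphi+\sigma}Vu^2\Big).$$
So $df_\sigma$ is bounded in $L^2_{loc}$. In each component, the $f_\sigma$ are uniformly bounded on a set of positive measure, and so they are bounded in $W^{1,2}_{loc}$ by the Poincar\'e inequality. It follows that $\varphi>0$ a.e., that $f\in W^{1,2}_{loc}$, and that $df_\sigma=\frac{\varphi}{\varphi+\sigma}df\to df$ in $L^2_{loc}$. This proves \eqref{gsr} on $C_0^\infty(\Omega)$. If smooth functions $u_j$ approximate $u\in\E_c(\Omega)$ as above, then $(Du_j)$ is Cauchy in $L^2$ and converges to $Du$ in $L^1$. This gives the general case.
\end{pf}
Formally $Du=\varphi\,d(u/\varphi)$, so that \eqref{gsr} is the Doob transform. We work with $D$ because $u/\varphi$ need not be a Sobolev function. Note that
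$$D\varphi=0,\qquad D(u_+)=\one_{\{u>0\}}Du,\qquad D(\eta u)=\eta\,Du+u\,d\eta .$$
In particular $Du\in L^2_{loc}$ for $u\in\E_{loc}(\Omega)$. For $\eta$ Lipschitz with compact support in $\Omega$, \eqref{gsr} gives
\begin{align}
q(\eta u)&\leq2\int\big(\eta^2|Du|^2+u^2|d\eta|^2\big),\label{cacc}\\
\int\eta^2|df|^2&\leq4\int|d\eta|^2+2\int V_+\eta^2,\label{logcacc}
\end{align}
where for \eqref{logcacc} we wrote $\eta\,df=d\eta-D\eta$.

We now formulate what is needed of $V_+$. Write $B_r$ for the Euclidean ball $B(0,r)$. An \textit{adapted chart} is a chart, defined near $\overline{B_5}$, such that the inequality in (F) holds on $B_5$. Every point is the centre of adapted charts with arbitrarily small domain. In a chart, balls are Euclidean, $|E|$ is the Lebesgue measure of $E$, and $\av_E$ is the Lebesgue mean over $E$.

\begin{defin}
A \textbf{gauge} in an adapted chart is a continuous non-increasing function $\omega$ on $(0,2]$, with $\omega(s)\geq1/s$, for which there is a compact set $\cR\subset(1,2)$ of positive measure such that
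$$\av_{B(x,s)}V_+\leq\omega(s)^2\qquad\text{whenever }|x|\in\cR\text{ and }0<s\leq2.$$
We say that $V$ satisfies $(G_1)$, respectively $(G_2)$, if every adapted chart has a gauge with
$$(G_1)\quad\lim_{s\to0}s^2\omega(s)=0,\qquad\qquad\text{respectively}\qquad\qquad(G_2)\quad\int_0^1s\,\omega(s)\,ds<\infty.$$
\end{defin}
Since $\omega$ is monotone, $(G_2)$ implies $(G_1)$.

\begin{lem}\label{gauges}
Suppose that $V_+\leq V_1+V_2$, where $V_1\geq0$ and $V_2$ is as in Remark \ref{morrey}.
\begin{enumerate}
\item If $V_1\in L^p_{loc}$ with $p=\max(1,m/4)$, then $(G_1)$ holds.
\item If $\Phi(V_1)\in L^1_{loc}$ and $\Phi$ satisfies \eqref{C2}, then $(G_2)$ holds.
\end{enumerate}
\end{lem}

\begin{pf}{Lemma \ref{gauges}}
Let $\Phi$ be any Young function with $\Phi(V_1)\in L^1(B_5)$. The function $k(r)=\int_{|x|=r}\Phi(V_1)$, extended by zero outside $(0,5)$, is integrable, so its maximal function is finite almost everywhere. Hence there are a constant $L$ and a compact set $\cR\subset(1,2)$ of positive measure such that
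$$\av_{B(x,s)}\Phi(V_1)\leq Cs^{-n}\int_{|x|-s}^{|x|+s}k\leq Ls^{-m},\qquad|x|\in\cR,\ 0<s\leq2.$$
By Jensen's inequality, $\omega_1(s)+C/s$ is a gauge for large $C$, where $\omega_1(s)=\Phi^{-1}(Ls^{-m})^{1/2}$. The term $C/s$ affects neither $(G_1)$ nor $(G_2)$.

We have $\omega_1(s)>t$ if and only if $s<(L/\Phi(t^2))^{1/m}$. Therefore
$$\int_0^1s\,\omega_1(s)\,ds=\frac12\int_0^\infty\min\big\{1,(L/\Phi(t^2))^{2/m}\big\}\,dt,$$
which proves (2). For (1), de la Vall\'ee Poussin's lemma gives a superlinear Young function $\Psi$ with $\Psi(V_1^p)\in L^1(B_5)$. Take $\Phi(s)=\Psi(s^p)$, so that $s^{-m/4}\Phi(s)\to\infty$ at infinity. With $t=\omega_1(s)$ we get $s^2\omega_1(s)=(Lt^{m/2}/\Phi(t^2))^{2/m}$, which tends to $0$ as $s\to0$.
\end{pf}

\section{Consequences for positive solutions}

In this section we fix an adapted chart, a gauge $\omega$ with its set of radii $\cR$, and a positive solution $\varphi=e^f$ in $B_5$. Unless otherwise stated, constants depend only on the metric in the chart, on the number $a$ in (F), on $\omega$ and $\cR$, and on an upper bound for $\int_{B_5}V_+$. By (F) and \eqref{cacc}, for $u\in\E_{loc}(B_5)$ and $\eta$ Lipschitz with compact support in $B_5$,
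\begin{equation}\label{cacc2}
\int|d(\eta u)|^2\leq C\int\big(\eta^2|Du|^2+u^2|d\eta|^2\big).
\end{equation}
For $0<w\leq1$, $|x|<2$ and a $1$-form $\alpha$, set
$$\ell(w)=1+\int_w^1\omega(s)\,ds,\qquad P(\alpha;x,w)=\|\alpha\|_{L^2(B_4)}+\int_w^1\big(\av_{B(x,s)}|\alpha|^2\big)^{1/2}ds.$$
Since $\ell(w)\geq1+\log(1/w)$, the function $\ell$ is a decreasing bijection from $(0,1]$ onto $[1,\infty)$. The limit in $(G_1)$ implies that $w\ell(w)\to0$ as $w\to0$. The integral condition in $(G_2)$ says that $\ell$ is integrable, or equivalently that its inverse $\ell^{-1}$ is integrable on $[1,\infty)$.

\begin{lem}\label{osc}
For $g\in W^{1,2}(B_4)$, $|x|<2$ and $0<w\leq1$,
$$\av_{B(x,w)}\big|g-\av_{B_4}g\big|\leq C\,P(dg;x,w).$$
If $|x|\in\cR$, then $P(df;x,w)\leq C\ell(w)$.
\end{lem}

\begin{pf}{Lemma \ref{osc}}
Apply the Poincar\'e inequality on the balls $B(x,2^iw)$ with $0\leq i\leq j$, where $2^jw\in(\frac12,1]$, and then on $B_4$. Summing the differences of successive means, we bound the left-hand side by
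$$C\|dg\|_{L^2(B_4)}+C\sum_{i<j}2^iw\,\big(\av_{B(x,2^iw)}|dg|^2\big)^{1/2}\leq C\,P(dg;x,w).$$
By \eqref{logcacc} we have $\|df\|_{L^2(B_4)}\leq C$ and, for $|x|\in\cR$ and $s\leq1$,
$$\av_{B(x,s)}|df|^2\leq C\big(s^{-2}+\omega(2s)^2\big)\leq C\omega(s)^2.$$
This gives the second assertion.
\end{pf}

The next lemma says that an approximate solution loses a fixed fraction of its energy across each sphere along which its superlevel set is thin.

\begin{lem}\label{holes}
There is $\theta\in(0,1)$ with the following property. Let $u\in\E_{loc}(B_5)$. Let $w_k>0$ and $\lambda_k\geq0$, $1\leq k\leq N$, be such that $2\sum w_k\leq|\cR|$ and
\begin{equation}\label{thin}
\big|\{|u|>\lambda_k\}\cap B(x,w_k)\big|\leq\tfrac12|B(x,w_k)|\qquad\text{for all $k$ and all }|x|\in\cR.
\end{equation}
Then
$$\int_{B_1}|du|^2\leq\theta^N\int_{B_2}|du|^2+C\int_{B_2}|Du|^2+C\sum_{k=1}^N\theta^k\,\frac{\lambda_k^2}{w_k}.$$
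\end{lem}

\begin{pf}{Lemma \ref{holes}}
Let $r_k$ be the least $r$ such that $|\cR\cap[1,r]|=2(w_1+\dots+w_{k-1})+w_k$. Since $\cR$ is closed, $r_k\in\cR$. The intervals $(r_k-w_k,r_k+w_k)$ are disjoint, in increasing order, and contained in $(1,2)$.

Put $J(r)=\int_{B_r}|du|^2$. Fix $k$ and omit it from the notation. Let $\Sigma$ be the shell $\{||z|-r|\leq w/2\}$. Using \eqref{cacc2} with a radial cut-off which falls from $1$ to $0$ across $\Sigma$, we get
$$J(r-w)\leq C\int_{B_2}|Du|^2+Cw^{-2}\int_\Sigma u^2 .$$
Take a maximal $w/2$-separated set $\{x_i\}$ on the sphere $|x|=r$. The balls $B(x_i,w)$ cover $\Sigma$, have bounded overlap, and lie in $B_{r+w}\setminus B_{r-w}$. There are at most $Cw^{1-n}$ of them. On each, $(|u|-\lambda)_+$ vanishes on at least half of the ball, so that
$$\int_{B(x_i,w)}u^2\leq Cw^2\int_{B(x_i,w)}|du|^2+C\lambda^2w^n.$$
Summing over $i$, we find
$$J(r-w)\leq C_0\big(J(r+w)-J(r-w)\big)+C\int_{B_2}|Du|^2+C\lambda^2/w .$$
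With $\theta=C_0/(1+C_0)$, this gives $J(r-w)\leq\theta J(r+w)+C\int_{B_2}|Du|^2+C\lambda^2/w$. Iterating over $k=1,\dots,N$ proves the lemma.
\end{pf}

Our first application is one half of the Harnack inequality.

\begin{thm}\label{harnack}
If $\int_0^1s\,\omega(s)\,ds<\infty$, then every positive solution $\varphi$ in $B_5$ satisfies
$$\|\varphi\|_{W^{1,2}(B_1)}\leq C\exp\big(\av_{B_4}\log\varphi\big).$$
\end{thm}

\begin{pf}{Theorem \ref{harnack}}
We may assume that $\av_{B_4}f=0$. By Lemma \ref{osc} and Chebyshev's inequality, there is $C_1$ such that $u=\varphi$ satisfies \eqref{thin} for any $w_k\leq1$, with $\lambda_k=e^{C_1\ell(w_k)}$. Define $c>0$ by $e^{(2C_1+1)c}=\theta^{-1/2}$, and take
$$w_k=\ell^{-1}\big(c(k+k_0)\big),\qquad k\geq1.$$
Since $\ell^{-1}$ is decreasing and integrable, we can fix $k_0\geq1/c$ so that $2\sum_{k\geq1}w_k\leq|\cR|$. Moreover
$$\lambda_k^2/w_k\leq e^{(2C_1+1)\ell(w_k)}=\theta^{-(k+k_0)/2}.$$
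As $D\varphi=0$, Lemma \ref{holes} gives
$$\int_{B_1}|d\varphi|^2\leq\theta^N\int_{B_2}|d\varphi|^2+C\theta^{-k_0/2}\sum_{k\geq1}\theta^{k/2}$$
for every $N$. Letting $N\to\infty$, we obtain $\int_{B_1}|d\varphi|^2\leq C$. Finally $\|f\|_{L^2(B_4)}\leq C$, so $\varphi\leq C$ on half of $B_1$, and the Poincar\'e inequality bounds $\|\varphi\|_{L^2(B_1)}$.
\end{pf}
There is no matching lower bound: for $n\geq3$ and $V=2n|x|^{-2}$, the function $|x|^2$ is a solution. Nevertheless the weight $\varphi^2$ supports a Poincar\'e inequality, even under the weaker condition on the gauge.

\begin{thm}\label{poincare}
Suppose that $s^2\omega(s)\to0$ as $s\to0$, and let $\varphi$ be a positive solution in $B_5$. There is a constant $C$, which may depend on $\varphi$, such that
$$\inf_{c\in\R}\int_{B_1}(u-c\varphi)^2\leq C\int_{B_4}|Du|^2,\qquad u\in\E_{loc}(B_5).$$
\end{thm}

\begin{pf}{Theorem \ref{poincare}}
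In this proof constants may depend on $\varphi$. After multiplying $\varphi$ by a constant, we may assume that $\varphi\geq1$ on at least three quarters of $B_4$.

\smallskip\noindent\underline{Step 1: a capacitary estimate.} We claim that if $u\in\E_{loc}(B_5)$ satisfies $0\leq u\leq\varphi$ and vanishes on at least half of $B_4$, then
\begin{equation}\label{cap}
\int_{B_1\cap\{u=\varphi\}}\varphi^2\leq C\int_{B_4}|Du|^2.
\end{equation}
Let $\eps>0$ be such that $\int_{B_4}|Du|^2\leq\eps^2$. We must bound the left-hand side by $C\eps^2$. Since $\varphi\in L^2(B_1)$, it is enough to do so for $\eps$ below a threshold independent of $u$. Put $b=\log(1/\eps)$ and
$$g=\max\left\{\frac{u}{\max(\varphi,\sqrt\eps)},\ \min\Big(1,-\frac{2f}{b}\Big)\right\}\in W^{1,2}(B_4).$$
We have $g=1$ where $\varphi\leq\sqrt\eps$. It follows that
$$u/\varphi\leq g\leq1,\qquad|dg|\leq\eps^{-1/2}|Du|+2b^{-1}|df|.$$
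Also $g=0$ on $\{u=0\}\cap\{\varphi\geq1\}$, which fills at least a quarter of $B_4$. Hence
$$\av_{B_4}g\leq C\|dg\|_{L^2(B_4)}\leq C\big(\eps^{1/2}+b^{-1}\big).$$
Let $N$ be the least integer with $\theta^N\leq\eps^2$, and let $w=|\cR|/(2N)$. Then $w$ is comparable to $1/b$. We have $P(Du;x,w)\leq C\eps w^{-n/2}$, so Lemma \ref{osc} gives, for $|x|\in\cR$,
$$\av_{B(x,w)}g\leq C\big(\eps^{1/2}w^{-n/2}+\ell(w)/b\big)\leq C\big(\eps^{1/2}b^{n/2}+w\ell(w)\big).$$
The right-hand side tends to $0$ with $\eps$. So, for small $\eps$, the set $\{g>\frac12\}$ fills at most half of each of these balls, and at most half of $B_1$.

The function $v=(2u-\varphi)_+$ vanishes outside this set. It satisfies $0\leq v\leq\varphi$ and $|Dv|\leq2|Du|$, so $\int_{B_2}|dv|^2\leq C$ by \eqref{cacc2}. Apply Lemma \ref{holes} to $v$, with all $w_k=w$ and all $\lambda_k=0$. We get
$$\int_{B_1}|dv|^2\leq C\theta^N+C\eps^2\leq C\eps^2.$$
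Since $v$ vanishes on half of $B_1$, also $\int_{B_1}v^2\leq C\eps^2$. Finally $v=\varphi$ on $\{u=\varphi\}$, which proves \eqref{cap}.

\smallskip\noindent\underline{Step 2: general functions.} We use Maz'ya's truncation argument \cite{Maz}. Given $u\in\E_{loc}(B_5)$, let $c$ be a median of $u/\varphi$ on $B_4$, and let $z$ be either of the functions $(u-c\varphi)_\pm$. For $k\in\mathbb Z$, Step 1 applies to
$$z_k=\min\big\{\varphi,(2^{-k}z-\varphi)_+\big\}.$$
We have $z_k=\varphi$ where $z\geq2^{k+1}\varphi$, and $Dz_k=2^{-k}\one_{\{2^k\varphi<z<2^{k+1}\varphi\}}Dz$. Therefore
$$\int_{B_1}z^2\leq\sum_k4^{k+2}\int_{B_1\cap\{z_k=\varphi\}}\varphi^2\leq C\sum_k4^k\int_{B_4}|Dz_k|^2\leq C\int_{B_4}|Du|^2 .$$
Adding the estimates for the two signs finishes the proof.
\end{pf}

\section{Main result}

\subsection{Two preliminary results}

We use Rellich's theorem in the following form. If $X$ is $W^{1,2}$ of a ball, or $W^{1,2}_0$ of a relatively compact open set, then for each $\delta>0$ the inequality $\|u\|_2^2\leq\delta\|u\|_X^2$ holds on a subspace of $X$ of finite codimension.

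\begin{prop}\label{perturb}
Assume $(G_1)$, and suppose that there is a positive solution $\varphi$ in an open set $\Omega$. Let $W$ be bounded, with compact support in $\Omega$. Then $q(u)\geq\int Wu^2$ on a subspace of finite codimension of $C_0^\infty(\Omega)$.
\end{prop}

\begin{pf}{Proposition \ref{perturb}}
Cover $\supp W$ by the balls $B_{1/2}$ of finitely many adapted charts contained in $\Omega$. In each chart impose the linear condition $\int_{B_1}u\varphi=0$. The infimum in Theorem \ref{poincare} is then attained at $c=0$, so $\int_{B_1}u^2\leq Cq(u)$ by \eqref{gsr}. By \eqref{cacc2}, $\|u\|^2_{W^{1,2}(B_{1/2})}\leq Cq(u)$. Given $\delta>0$, finitely many further linear conditions ensure that $\int_{B_{1/2}}u^2\leq\delta q(u)$ in each chart. It remains to take $\delta$ small.
\end{pf}

\begin{prop}\label{exist}
Assume $(G_2)$. If $q\geq0$ on $C_0^\infty(\Omega)$, then there is a positive solution in $\Omega$.
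\end{prop}

\begin{pf}{Proposition \ref{exist}}
We may assume that $\Omega$ is connected. Exhaust it by smooth connected open sets $\Omega_j\Subset\Omega_{j+1}$. They have non-empty boundary, because $M$ is connected and non-compact. Let $\E_j$ be the closure of $C_0^\infty(\Omega_j)$ for $\|\cdot\|_\E$. Since $q\geq0$, \eqref{garding} shows that $q+j^{-1}\|\cdot\|_2^2$ is coercive on $\E_j$. The functional $\xi\mapsto\int(V+j^{-1})\xi$ is continuous on $\E_j$. By the Lax--Milgram theorem there is $\varphi_j\in1+\E_j$ with
$$(H+j^{-1})\varphi_j=0\quad\text{in }\Omega_j .$$
Its negative part belongs to $\E_j$, and testing against it shows that $\varphi_j\geq0$. Also $\varphi_j\not\equiv0$, since $1\notin W_0^{1,2}(\Omega_j)$. By Lemma \ref{doob}, $\varphi_j$ is positive.

For $j\geq2$, multiply $\varphi_j$ by a constant so that $\int_{\Omega_1}\log\varphi_j=0$. By \eqref{logcacc} and the Poincar\'e inequality, $(\log\varphi_j)$ is bounded in $W^{1,2}_{loc}(\Omega)$. In an adapted chart for $V$ with gauge $\omega$, the potentials $V+j^{-1}$ satisfy (F) with the same $a$, and have the common gauge $3\omega$. So Theorem \ref{harnack} bounds $(\varphi_j)$ in $W^{1,2}_{loc}(\Omega)$. By \eqref{cacc} and \eqref{garding}, it is bounded in $\E_{loc}(\Omega)$.

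A subsequence converges to some $\varphi$, weakly in $\E_{loc}(\Omega)$ and almost everywhere, and $\varphi$ is a solution. By Fatou's lemma $\log\varphi\in L^2_{loc}(\Omega)$, so $\varphi$ is positive.
\end{pf}
Together with Lemmas \ref{doob} and \ref{gauges}, this proves Theorem \ref{AP}.

\subsection{Proof of the main result}

By Lemma \ref{gauges}, the next statement contains Theorem \ref{main}, the sufficiency of the conditions in Theorem \ref{orlicz}, and Remark \ref{morrey}.

\begin{thm}\label{general}
\begin{enumerate}
\item Assume $(G_1)$ and (II). Then $H-W$ has finite Morse index for every bounded, compactly supported $W$. The form $q$ is bounded from below and closable, and $\ker H$ is finite dimensional.
\item Assume $(G_2)$. Then (I), (II) and (III) are equivalent.
\end{enumerate}
\end{thm}

\begin{pf}{Theorem \ref{general}}
Let $\varphi$ be a positive solution in $\Omega=M\setminus K$, where $K$ is compact and non-empty. Choose smooth $\chi_1,\chi_2\geq0$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ has compact support and equals $1$ near $K$. Put $W_0=|d\chi_1|^2+|d\chi_2|^2$.

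\smallskip\noindent\underline{Step 1: the index.} By \eqref{IMS},
$$q(u)-\int Wu^2=\sum_{i=1}^2\Big(q(\chi_iu)-\int(W+W_0)(\chi_iu)^2\Big).$$
By \eqref{garding} and Rellich's theorem, the term $i=1$ is non-negative under finitely many linear conditions on $u$. The same is true of the term $i=2$, by Proposition \ref{perturb} applied to $(W+W_0)\one_{\supp\chi_2}$. So $H-W$ has finite index.

\smallskip\noindent\underline{Step 2: the closure.} Since $q(\chi_2u)\geq0$, \eqref{IMS} and \eqref{garding} give
$$\|\chi_1u\|_\E^2\leq C\big(q(u)+C\|u\|_2^2\big),\qquad u\in C_0^\infty(M).$$
In particular $q$ is bounded from below. We may take $\chi_1=1$ on any given compact set, so a sequence which is Cauchy for the form norm converges in $\E_{loc}(M)$ to its $L^2$ limit. If $(u_j)$ is such a sequence and tends to $0$ in $L^2$, then $q(u_j,u_k)\to0$ as $k\to\infty$ for each $j$. Writing $q(u_j)=q(u_j,u_j-u_k)+q(u_j,u_k)$, we deduce that $q(u_j)\to0$. Thus $q$ is closable, and the domain of its closure embeds continuously in $\E_{loc}(M)$.

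\smallskip\noindent\underline{Step 3: the kernel.} Suppose that $u\in\ker H$ vanishes on $\supp\chi_1$. Take $u_j\in C_0^\infty(M)$ converging to $u$ in the form norm. By \eqref{gsr} and \eqref{IMS},
$$\int|D(\chi_2u_j)|^2=q(u_j)-q(\chi_1u_j)+\int W_0u_j^2\longrightarrow0.$$
Since $\chi_2u=u$, we get $Du=0$ in $\Omega$. By Theorem \ref{poincare}, $u/\varphi$ is constant on each component of $\Omega$. As $M$ is connected, each component meets every neighbourhood of $K$. So $u=0$.

It follows that, for $W=\one_{\supp\chi_1}$, the form of $H-W$ is negative definite on $\ker H$. Since $C_0^\infty(M)$ is a form core, $\dim\ker H$ is at most the index of $H-W$. This is finite by Step 1, and (1) is proved.

\smallskip\noindent\underline{Step 4: the equivalence.} If (III) fails, we can choose inductively an infinite sequence of functions in $C_0^\infty(M)$, with disjoint supports, on each of which $q$ is negative. So (I) implies (III). Under $(G_2)$, (III) implies (II) by Proposition \ref{exist}, and (II) implies (I) by Step 1.
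\end{pf}

\begin{rem}
Suppose that $M$ is complete. A solution $u\in L^2\cap\E_{loc}(M)$ satisfies $q(\eta u)=\int|d\eta|^2u^2$ for every compactly supported Lipschitz $\eta$. The usual cut-off functions then show that $u$ lies in the form domain, and hence in $\ker H$. For $V\in L^\infty_{loc}$ every $L^2$ solution is of this kind, so we recover all of Theorem \ref{devyver}.
\end{rem}

\subsection{Optimality questions}

It remains to prove that the conditions in Theorem \ref{orlicz} are necessary. A Young function grows at least linearly. Hence \eqref{C2} can fail only if $m\geq4$, and \eqref{C1} only if $m\geq5$.

We work on $\R^n$ with $n\geq5$, and write its points as $(t,y)\in\R\times\R^m$. Fix a unit vector $e\in\R^m$. For $k\geq1$, let $y_k=2^{-k}e$ and $Y_k=B(y_k,2^{-k-2})\subset\R^m$. These balls are pairwise disjoint. Let $W$ be the indicator function of the unit ball of $\R^n$. In both examples the index will be infinite for the following reason.

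\begin{lem}\label{infinite}
For $k\geq1$, let $u_k\in C_0^\infty(\R\times Y_k)$ be non-negative, and put $V_k=-\Delta u_k/(1+u_k)$. Suppose that
\begin{equation}\label{unstable}
\int(V_k)_+<1\leq\int Wu_k^2 .
\end{equation}
If $V=V_k$ on $\{u_k>0\}$ for every $k$, then $H-W$ has infinite Morse index.
\end{lem}

\begin{pf}{Lemma \ref{infinite}}
We have $q(u_k)=\int u_k(\Delta u_k+V_ku_k)=-\int V_ku_k=\int(\Delta u_k+V_k)=\int V_k$. So $q(u_k)<\int Wu_k^2$, and the $u_k$ have disjoint supports.
\end{pf}

The $u_k$ will be built from functions which live in a thin tube, and are subharmonic except near one end. For a segment $S$, let $S(\rho)$ denote its open $\rho$-neighbourhood.

\begin{lem}\label{tube}
There is $A=A(n)\geq4$ with the following property. Let $h\geq A$ and $0<r\leq w$. Let $S$ be a segment of length $hw$, and let $z$ be one of its endpoints. Then there is $\zeta\in C_0^\infty(S(Aw))$ such that
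$$0\leq\zeta\leq e^{Ah}(w/r)^n,\qquad\zeta\geq e^h-2\ \text{ on }S(w),$$
and
\begin{equation}\label{tubeineq}
w^{-2}\Big(e^h\one_{S(w)}-e^{Ah}(w/r)^n\one_{B(z,r)}\Big)\leq-\Delta\zeta\leq A(h/w)^2(1+\zeta).
\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{tube}}
By scaling we take $w=1$. Constants depend only on $n$. Let $U$ be smooth, with $1\leq U\leq h^2$, $U=1$ on $S(3)$ and $U=h^2$ outside $S(4)$. Let $\rho\in C_0^\infty(B(z,r))$ be a probability density with $\rho\leq Cr^{-n}$. Let $v\in W^{1,2}(\R^n)$ be the solution of $(\Delta+U)v=\rho$. It is smooth and positive, and satisfies the following estimates.
\begin{enumerate}
\item[(a)] $v\leq Cr^{-n}$ everywhere, and $v\leq C$ outside $B(z,2)$. Indeed, $v$ is at most the Newtonian potential of $\rho$.
\item[(b)] $v\geq e^{-C_1h}$ on $S(2)$. Indeed, comparison with the Dirichlet Green function of $\Delta+1$ on $B(z,3)$ gives $v\geq c$ on $B(z,2)$. Any other point of $S(2)$ is joined to this ball by a chain of $O(h)$ unit balls in which $(\Delta+1)v=0$, and we apply the classical Harnack inequality along the chain.
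\item[(c)] $v(x)\leq Ce^{-hd/2}$ if $\mathrm{dist}(x,S)=4+d$ with $d>0$. Indeed, on $B(x,d)$ we have $(\Delta+h^2)v=0$ and $v\leq C$. We compare $v$ with the radial solution $x'\mapsto\av_{\xi\in\mathbb S^{n-1}}e^{h\langle x'-x,\xi\rangle}$, which equals $1$ at $x$ and is at least $ce^{hd/2}$ on $\partial B(x,d)$.
\item[(d)] $|dv|\leq Chv$ outside $B(z,2)$. This follows from the Harnack inequality and the interior gradient estimate on balls of radius $1/h$.
\end{enumerate}
Let $\Gamma=e^{(C_1+1)h}$. Fix a smooth convex function $\Lambda$ with $\Lambda(s)=0$ for $s\leq1$ and $\Lambda(s)=s-2$ for $s\geq3$, and set $\zeta=\Lambda(\Gamma v)$. By (c), $\zeta$ vanishes outside $S(C)$. By (a) and (b), it satisfies the required upper and lower bounds. Finally,
$$-\Delta\zeta=\Lambda'(\Gamma v)\,(U\Gamma v-\Gamma\rho)+\Lambda''(\Gamma v)\,\Gamma^2|dv|^2.$$
On $S(2)$ we have $\Gamma v\geq e^h\geq3$, so $-\Delta\zeta=\Gamma v-\Gamma\rho$ there. Outside $S(2)$ we have $\rho=0$, and (d) gives $0\leq-\Delta\zeta\leq Ch^2(1+\zeta)$. This proves \eqref{tubeineq} for $A$ large.
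\end{pf}

\paragraph{First example} Here a chain of ever thinner tubes is used, each one absorbing the source at the end of the previous one.

\begin{prop}\label{ex1}
If \eqref{C2} fails, there is $V\in L^1_{loc}(\R^n)$ with $\Phi(V_+)\in L^1$ and $V_-\in L^\infty_{loc}$ such that $q\geq0$, $H-W$ has infinite Morse index, and $H$ has no positive solution outside any compact set.
\end{prop}
Thus $H$ satisfies (I) but not (II), while $H-W$ satisfies (III) but not (I).

\begin{pf}{Proposition \ref{ex1}}
Let $\beta_i=2^i\Phi(4^i)^{-2/m}$. The failure of \eqref{C2} means that $\sum_i\beta_i=\infty$. Replacing $\Phi(s)$ by $\max(\Phi(s),s^{m/4})$ changes $\beta_i$ into $\min(\beta_i,1)$, and the series still diverges. So we may assume that $\Phi(s)\geq s^{m/4}$, and then $\beta_i\leq1$.

\smallskip\noindent\underline{Step 1: the scales.} Fix $k\geq1$, and let $\eps\in(0,1)$ be small, depending on $k$. Put
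$$w_i=\eps\,\Phi(4^i)^{-1/m},\qquad h_i=\frac{2^iw_i}{\sqrt{2A}},\qquad\tau_i=h_iw_i=\frac{\eps^2\beta_i}{\sqrt{2A}}\leq1 .$$
The $w_i$ decrease and are at most $\eps$. Let $\mathcal I=\{i\geq i_0:\beta_i\geq2^{-i/2}\}$, so that $\sum_{\mathcal I}\tau_i=\infty$. For $i\in\mathcal I$ we have $w_i\geq\eps2^{-3i/4}$ and $h_i\geq c\eps2^{i/4}$. We can therefore choose $i_0$ so large that
\begin{equation}\label{scales}
h_i\geq A,\qquad e^{h_i/2}\geq w_i^{-n},\qquad(e^{h_i}-2)^2|B(0,w_i)|\geq1\qquad(i\in\mathcal I).
\end{equation}
Let $i_1=\min\mathcal I$, and let $i_{j+1}$ be the first $i\in\mathcal I$ after $i_j$ such that $h_i\geq2Ah_{i_j}$. If $i\in\mathcal I$ and $i_j\leq i<i_{j+1}$, then
$$\tau_i=\sqrt{2A}\,2^{-i}h_i^2\leq4A^2\,2^{i_j-i}\,\tau_{i_j}.$$
Hence $\sum_j\tau_{i_j}=\infty$, and we can choose $N$ with $k+1\leq\sum_{j\leq N}\tau_{i_j}\leq k+2$. From now on we write $w_j,h_j,\tau_j$ for $w_{i_j},h_{i_j},\tau_{i_j}$.

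\smallskip\noindent\underline{Step 2: the function $u_k$.} On the half-line $\{(t,y_k):t\geq0\}$, starting from its origin, place consecutive segments $S_1,\dots,S_N$ of lengths $\tau_1,\dots,\tau_N$. Let $z_j$ be the far end of $S_j$. Let $\zeta_j$ be given by Lemma \ref{tube} for $S_j,z_j,w_j,h_j$, with $r=w_{j+1}$ if $j<N$ and $r=w_N$ if $j=N$. Set $u_k=\sum_j\zeta_j$ and $V_k=-\Delta u_k/(1+u_k)$.

For $j<N$ we have $B(z_j,w_{j+1})\subset S_{j+1}(w_{j+1})$. By \eqref{scales} and $Ah_j\leq h_{j+1}/2$,
$$w_j^{n-2}\,w_{j+1}^{-n}\,e^{Ah_j}\leq e^{h_{j+1}}\leq w_{j+1}^{-2}\,e^{h_{j+1}}.$$
So in \eqref{tubeineq} the negative term for $\zeta_j$ is absorbed by the positive term for $\zeta_{j+1}$. Thus $V_k\geq0$ outside $B(z_N,w_N)$, and in particular on $\{t\leq k\}$.

The upper bound in \eqref{tubeineq} gives
$$V_k\leq\frac12\sum_j4^{i_j}\one_{S_j(Aw_j)}\leq\max_j4^{i_j}\one_{S_j(Aw_j)} .$$
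Now $|S_j(Aw_j)|\leq Cw_j^m\tau_j$ and $4^{i_j}w_j^m\leq\Phi(4^{i_j})w_j^m=\eps^m$. Therefore
$$\int(V_k)_++\int\Phi\big((V_k)_+\big)\leq C\eps^m(k+2).$$
Choose $\eps$ so that this is at most $2^{-k}$, and so that $A\eps<2^{-k-2}$. Then $u_k\in C_0^\infty(\R\times Y_k)$. The ball of radius $w_1$ centred at $(0,y_k)$ lies in $S_1(w_1)$ and in the unit ball. So \eqref{unstable} follows from \eqref{scales}.

\smallskip\noindent\underline{Step 3: the potential.} Let $V=\sum_kV_k$. Then $V_+$ and $\Phi(V_+)$ are integrable, and $V_-$ is locally bounded. The function $1+u_1+\dots+u_k$ is a smooth positive solution for the potential $V_1+\dots+V_k$. So the corresponding form is non-negative, and letting $k\to\infty$ gives $q\geq0$. By Lemma \ref{infinite}, $H-W$ has infinite index.

Finally $V_+\in L^{m/4}$, so $(G_1)$ holds by Lemma \ref{gauges}. If $H$ had a positive solution outside a compact set, Theorem \ref{general} would show that $H-W$ has finite index, a contradiction.
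\end{pf}

\paragraph{Second example} Here single tubes suffice, but each is surrounded by a barrier which keeps the solution bounded.

\begin{prop}\label{ex2}
If \eqref{C1} fails, there is $V\in L^1_{loc}(\R^n)$ with $\Phi(V_+)\in L^1_{loc}$ and $V_-\in L^\infty_{loc}$ such that $H$ has a bounded positive solution on $\R^n$ and $H-W$ has infinite Morse index.
\end{prop}
Thus $H-W$ satisfies (II) but not (I). By Lemma \ref{doob}, $H-W\geq-1$.

\begin{pf}{Proposition \ref{ex2}}
Recall that $m\geq5$. For small numbers $w_k>0$, put
$$h_k=\frac{k+1}{w_k},\qquad\sigma_k=A'\Big(\frac{h_k}{w_k}\Big)^2=A'(k+1)^2w_k^{-4},$$
where $A'\geq A$ is a dimensional constant, fixed below. We have
$$\Phi(\sigma_k)\,w_k^m=\big(A'(k+1)^2\big)^{m/4}\,\sigma_k^{-m/4}\,\Phi(\sigma_k).$$
Since \eqref{C1} fails, we can take $w_k$ as small as we wish while making $(k+1)(\sigma_k+\Phi(\sigma_k))w_k^m$ as small as we wish.

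\smallskip\noindent\underline{Step 1: the tubes.} Let $u_k$ be given by Lemma \ref{tube} for the segment from $(0,y_k)$ to $z=(k+1,y_k)$, with $h=h_k$ and $r=w=w_k$. Then $0\leq u_k\leq e^{Ah_k}$. The function $V_k=-\Delta u_k/(1+u_k)$ is at most $\sigma_k$, is non-negative on $\{t\leq k\}$, and is supported in a set of volume at most $C(k+1)w_k^m$. Moreover $u_k\geq e^{1/w_k}-2$ on the ball of radius $w_k$ centred at $(0,y_k)$. So we can arrange that $\supp u_k\subset\R\times Y_k$, that \eqref{unstable} holds, and that $\sum_k(k+1)\Phi(\sigma_k)w_k^m<\infty$.

\smallskip\noindent\underline{Step 2: the barriers.} Put $a_k=2Aw_k$, and consider on $\R^m$ the function
$$g(y)=1-\sum_k\Big(\frac{a_k}{|y-y_k|}\Big)^{m-2}.$$
We take $w_k$ so small that $B(y_k,2a_k)\Subset Y_k$, and that the $k$-th term and its gradient are bounded by $2^{-k-3}$ outside $Y_k$. Then $g$ is harmonic away from $0$ and the $y_k$. It satisfies $g\geq\frac34$ outside the balls $B(y_k,2a_k)$, and $g<-1$ on $B(y_k,a_k/2)$. On the annulus $\mathcal A_k=\{a_k/2\leq|y-y_k|\leq2a_k\}$ we have $|dg|\leq C/w_k$.

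Let $b_k=2Ah_k$. Put $s_k=b_k^{-1}\coth b_k\in(0,\frac12)$ and $\delta_k=(b_k\sinh b_k)^{-1}\leq e^{-b_k}$. The function
$$E_k(s)=\begin{cases}\delta_k,&s\leq s_k-1,\\ \delta_k\cosh\big(b_k(s-s_k+1)\big),&s_k-1\leq s\leq s_k,\\ s,&s\geq s_k\end{cases}$$
is positive and of class $C^{1,1}$, and $0\leq E_k''\leq b_k^2E_k$. Define $\psi_0=E_k(g)$ on $B(y_k,2a_k)$, and $\psi_0=g$ outside these balls. Then $0<\psi_0\leq1$, $\psi_0$ is locally $C^{1,1}$ away from $0$, and $\psi_0=\delta_k$ on $B(y_k,Aw_k)$. The function $V_0=-\Delta\psi_0/\psi_0$ vanishes outside the annuli $\mathcal A_k$. On $\mathcal A_k$,
$$0\leq V_0=\frac{E_k''(g)}{E_k(g)}\,|dg|^2\leq C\Big(\frac{h_k}{w_k}\Big)^2\leq\sigma_k,$$
where the last inequality fixes $A'$. Hence $\Phi(V_0)\in L^1(\R^m)$.

\smallskip\noindent\underline{Step 3: the solution.} On $\R^n$, set
$$V=V_0(y)+\sum_{k\geq1}V_k,\qquad\psi=\psi_0(y)\Big(1+\sum_{k\geq1}u_k\Big).$$
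The terms of $V$ have disjoint supports. So $\Phi(V_+)\in L^1_{loc}$ and $V_-\in L^\infty_{loc}$, and $H-W$ has infinite index by Lemma \ref{infinite}. Since $\delta_k(1+e^{Ah_k})\leq1$, we have $0<\psi\leq1$. Since $\psi_0$ is constant near each $\supp u_k$, we have $H\psi=0$ away from the line $\{y=0\}$.

This line is removable. Let $\eta_\rho(y)$ be cut-off functions which vanish near $0$, equal $1$ for $|y|\geq\rho$, and satisfy $\int_{\R^m}|d\eta_\rho|^2\to0$ as $\rho\to0$. For $\xi\in C_0^\infty(\R^n)$ and $\eta=\eta_\rho\xi$, the quantity
$$\int|d(\eta\psi)|^2=\int\big(|d\eta|^2-V\eta^2\big)\psi^2$$
stays bounded as $\rho\to0$. So $\psi\in W^{1,2}_{loc}(\R^n)$. Testing the equation against $\eta_\rho\xi$ and letting $\rho\to0$, we obtain $H\psi=0$ on $\R^n$.
\end{pf}
Propositions \ref{ex1} and \ref{ex2} complete the proof of Theorem \ref{orlicz}.

\end{document}
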